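\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\C}{{\bf C}}
\newcommand{\Z}{{\bf Z}}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\Tr}{Tr}
\newcommand{\head}[1]{\par\medskip{\bf #1}\ \ }

\title{FINITE DETERMINACY OF KERNELS ON A RIEMANN SURFACE}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We find the exact order to which the Riemann surface version of the dispersionless KP kernel must be known at one point in order to recover the surface, and the kernel itself. In genus $g$ the surface is determined at weight $6g+2$. The kernel is determined by its first row and its coefficients up to weight $6g+2$ or $6g+3$, according to the class of $g$ modulo $3$.
\end{abstract}

\section{INTRODUCTION}

In \cite{ca} Carroll attached to a Riemann surface of genus $g$ an analogue ${\cal K}$ of the kernel $1/(P(\mu)-P(\lambda))$ of dispersionless KP (dKP), and expressed it through the prime form (Theorem 3.2 there). Its coefficients $q_{mn}$ play the part of the second derivatives of the free energy. For $g=0$ they are all determined by the first row $q_{1n}$, via the dispersionless Fay identity \cite{ck} (cf. \cite{sl,tt} for several punctures; the extension to higher genus is raised in \cite{sl}). For $g>0$ that identity is false \cite{ab}, and its substitutes in \cite{km} involve theta functions and further variables.

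Here we find exactly how much must be added to the first row. For $g\geq1$ the $q_{mn}$ with $m+n\leq N(g)$ suffice, where
\be
N(g)=\begin{cases}6g+2,& g\equiv1\pmod 3,\\ 6g+3,& g\not\equiv1\pmod 3,\end{cases}
\label{N}
\ee
and no smaller number will do. The pointed surface is always determined by the $q_{mn}$ with $m+n\leq6g+2$, and the Fay identity fails at some $m+n\leq4g+2$. These two bounds are also optimal (Theorems 3.2, 4.1 and 4.2).

The nearest earlier results seem to be the embeddings of moduli of curves by the Krichever map \cite{mp,po}, and the recovery of a curve from finitely many Taylor coefficients of its holomorphic differentials \cite{bg,bp}. A truncated matrix $q_{mn}$ exhibits neither the functions nor the holomorphic differentials of the curve, and we know of no earlier bound for it.

\section{BACKGROUND}

\subsection{Bidifferentials and the kernel}

A {\em datum} $(\Sigma,P_\infty,z,B)$ consists of a compact connected Riemann surface of genus $g$, a point, a local coordinate $z=1/\lambda$ vanishing there, and a fundamental bidifferential $B$. Thus $B$ is symmetric and meromorphic on $\Sigma\times\Sigma$, and its only singularity is a double pole on the diagonal with biresidue $1$. Such $B$ form an affine space over ${\rm Sym}^2H^0(K_\Sigma)$ (cf. \cite{fa,lo}). In \cite{ca} one has $B=d_zd_\zeta\log E$, with $E$ the prime form, but we allow every normalization. Write
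\be
B=\Big[\frac1{(z-\zeta)^2}+\sum_{m,n\geq1}q_{mn}z^{m-1}\zeta^{n-1}\Big]dz\,d\zeta;\qquad
\Omega_n=z^{-n}-\sum_{m\geq1}\frac{q_{mn}}{m}z^m
\ee
and $p=\Omega_1$. The kernel of \cite{ca} is
\be
{\cal K}(z,\zeta)=\sum_{n\geq1}\frac{d\Omega_n}{dp}(\zeta)\,\frac{z^n}{n}=-\frac1{dp(\zeta)}\int_0^zB(\,\cdot\,,\zeta).
\ee
Its residue at $\zeta=z$ gives $dp$, so knowing ${\cal K}$ is the same as knowing all the $q_{mn}$.

We call $m+n$ the {\em weight} of $q_{mn}$. Primes will refer to a second datum and never denote derivatives. Two data {\em agree to weight} $N$ if $q_{mn}=q'_{mn}$ for $m+n\leq N$. They are {\em equivalent to order} $N$ if there is an isomorphism $\sigma:\Sigma\to\Sigma'$ with
\be
\sigma(P_\infty)=P'_\infty;\qquad\sigma^*B'=B;\qquad\sigma^*z'=z+O(z^{N+2}).
\ee

A change of coordinate $\tilde z=z+O(z^{N+2})$, $N\geq1$, leaves the $q_{mn}$ of weight $\leq N$ unchanged, because $\log[(\tilde z-\tilde\zeta)/(z-\zeta)]$ begins in degree $N+1$. It also preserves the function $p$, and the polar part and constant term of any series with a pole of order $\leq N$. If two data agree to weight $N$, then $p'=p(1+O(z^{N+1}))$ as series, so such a change makes their first rows equal. If they have equal first rows and are equivalent to order $N$, then $\sigma^*p'=p$ forces $\sigma^*z'=z$, and ${\cal K}={\cal K}'$.

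\subsection{dKP and genus zero}

Every convergent series $p=z^{-1}+O(z)$ defines a datum of genus zero with $\Omega_1=p$, namely the $p$-sphere with $B=d_zd_\zeta\log(p(z)-p(\zeta))$. Its coefficients are given by the dispersionless Fay identity
\be
\sum_{m,n\geq1}\frac{q_{mn}}{mn}z^m\zeta^n=\log\frac{p(z)-p(\zeta)}{z^{-1}-\zeta^{-1}}.
\label{fay}
\ee
By \cite{ck} this is equivalent to ${\cal K}=1/(p(z)-p(\zeta))$.

\subsection{Functions with one pole and semigroups}

Let $A\subset\C((z))$ be the ring of meromorphic functions on $\Sigma$ with no pole outside $P_\infty$. We write $\deg h$ for the order of the pole and $[h]\in{\cal H}=z^{-1}\C[z^{-1}]$ for the polar part. We call $h$ monic if its leading coefficient is $1$. By Riemann--Roch, $[A]$ is the annihilator of $H^0(K_\Sigma)$ under the residue pairing. It has codimension $g$ in ${\cal H}$, and every integer $\geq2g$ is the degree of an element of $A$.

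For $u=\sum u_nz^{-n}$ put $\Omega_u=\sum u_n\Omega_n$. The residue theorem applied to $h(\zeta)B(z,\zeta)$ gives $h=\Omega_{[h]}+{\rm const}$ for $h\in A$. Given two data we identify $z$ with $z'$, so that $A,A'\subset\C((z))$, and put $\delta(u,\tilde u)=\sum(q_{mn}-q'_{mn})u_m\tilde u_n$. Then for $h\in A$ and $h'\in A'$
\be
\Omega'_u-\Omega_u=\sum_{m\geq1}\delta(u,z^{-m})\frac{z^m}{m};\qquad\Res h\,dh'=\delta([h],[h']).
\label{del}
\ee
Residues are taken at $z=0$. Note that $\Res h_1dh_2=0$ when $h_1,h_2$ both lie in $A$, or both in $A'$.

A numerical semigroup $S$ is an additively closed set of nonnegative integers which contains $0$ and omits a finite number $\gamma$ of them, the gaps. All gaps are $\leq2\gamma-1$, and the least positive element $a$ is $\leq\gamma+1$. The least elements of $S$ in the classes modulo $a$ (the Ap\'ery elements) are therefore $\leq3\gamma$. Their sum is $a\gamma+a(a-1)/2$.

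We shall also use Kneser's theorem (see \cite{na}, Chapter 4). If $X,Y$ are finite nonempty subsets of an abelian group and $|X+Y|\leq|X|+|Y|-2$, then $X+Y$ is invariant under translation by some nonzero element.

\section{KERNELS IN FINITE CONTACT}

Throughout this section two data of genera $g\geq g'$ agree to weight
\be
N\geq4g+2g'+2.
\ee
We read the first discrepancy between $A$ and $A'$ as an additive function on a semigroup, and then show that such a function can rarely exist. The first idea comes from the graded deformation theory of monomial curves \cite{bu,pi} (cf. also \cite{to} for additive number theory applied to semigroups of double coverings).

\subsection{Matched pairs}

Call $(k,k')\in A\times A'$ {\em matched} if $k'-k=O(z)$. By (\ref{del}) a matched pair of degree $s$ satisfies $k'-k=O(z^{N+1-s})$. Hence a product of matched pairs is matched if its degree is $\leq N$. It follows that the degrees of matched pairs, together with all integers $>N$, form a numerical semigroup $S$. Since $[A]\cap[A']$ has codimension $\leq g+g'$, the number of gaps of $S$ satisfies
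\be
\gamma\leq g+g';\qquad N+1\geq3\gamma+3.
\label{gam}
\ee

Let $a$ be the least positive element of $S$ and $(f,f')$ a monic matched pair of degree $a$. Then $f'=f(1+O(z^{N+1}))$, so a change $z'\to z'+O(z'^{N+2})$ makes $f'=f$ as series. By Section 2.1 this affects neither the hypothesis nor $S$, and we assume it done.

For each Ap\'ery element $s$ choose a monic matched pair $(k_s,k'_s)$ of degree $s$, with $k_0=k'_0=1$. Define $k_s,k'_s$ for all $s\in S$ by $k_{s+a}=fk_s$ and $k'_{s+a}=fk'_s$. Our aim is to prove that $k_s=k'_s$ for all $s$.

Suppose not. Then there are an integer $\ell\geq N+1$ and a function $\phi\not\equiv0$ on $S$ with
\be
k'_s-k_s=\phi(s)z^{\ell-s}+O(z^{\ell-s+1});\qquad\phi(s+a)=\phi(s);\qquad\phi(0)=0.
\label{phi}
\ee
By induction on the degree, each matched pair of degree $s<\ell$ is a linear combination of the $(k_t,k'_t)$ with $t\leq s$. For $s+t<\ell$ the pair $(k_sk_t,k'_sk'_t)$ is matched by (\ref{phi}). Comparing the coefficients of $z^{\ell-s-t}$ in the difference of its members gives
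\be
\phi(s+t)=\phi(s)+\phi(t)\qquad(s,t\in S,\ s+t<\ell).
\label{add}
\ee
From $\Res k_s\,dk_t=\Res k'_s\,dk'_t=0$ one gets in addition
\be
t\phi(s)=s\phi(t)\qquad(s,t\in S,\ s+t=\ell).
\label{sym}
\ee

Next put $\langle h\rangle=\Res h\,df$ and $L=\ell-a$. This functional vanishes on $A$, on $A'$ and on series which are $O(z^{a+1})$, while $\langle z^a\rangle=-a$. Since $hh'df=h\,d(fh')-fh\,dh'$, (\ref{del}) yields
\be
\langle hh'\rangle=0\qquad(h\in A,\ h'\in A',\ \deg h+\deg h'\leq N-a).
\label{low}
\ee
For monic $h\in A$ and $h'\in A'$ of degree $n$ we have $\langle k_sh'\rangle=\langle(k_s-k'_s)h'\rangle$, and similarly for $\langle hk'_s\rangle$. Hence
\be
\langle k_sh'\rangle=-\langle hk'_s\rangle=\begin{cases}0,&s+n<L,\\ a\phi(s),&s+n=L.\end{cases}
\label{top}
\ee

\subsection{Additive functions on a semigroup}

By (\ref{phi}), $\phi$ is a function on $\Z/a$. Let $r$ be its least period, so that $r\mid a$ and $r\geq2$. For $i\in\Z/r$ let $v_i$ be the least element of $S$ in the class $i$, and put $\gamma_0=\sum\lfloor v_i/r\rfloor$. The positive numbers $v_i-r,v_i-2r,\dots$ are gaps, and so are $r,2r,\dots,a-r$. Also $v_i\geq r$ for $i\neq0$. Thus
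\be
r-1\leq\gamma_0\leq\gamma-\Big(\frac ar-1\Big);\qquad\sum v_i=r\gamma_0+\frac{r(r-1)}2.
\label{gz}
\ee
Let $\Gamma\subset\Z/r\times\C$ be the graph of $\phi$. For $0\leq n<\ell$ put $X_n=\{(i,\phi(i)):v_i\leq n\}$. By (\ref{add}), $X_n+X_{\ell-1-n}\subset\Gamma$. We claim that
\be
|X_n|+|X_{\ell-1-n}|\leq r+1.
\label{kn}
\ee
Otherwise the projections of these two sets have sum $\Z/r$, by the pigeonhole principle, so $X_n+X_{\ell-1-n}=\Gamma$. By Kneser's theorem $\Gamma$ is invariant under a nonzero translation. This translation has finite order, so it is of the form $(j,0)$, which contradicts the minimality of $r$.

Now $\sum_n|X_n|\geq\sum_i(\ell-v_i)$. Summing (\ref{kn}) over $n$ and using (\ref{gz}) gives $\ell(r-1)\leq2r\gamma_0+r(r-1)$, that is,
\be
\ell\leq3\gamma_0+3-\frac{(r-3)(\gamma_0-r+1)}{r-1}.
\ee
For $r\geq3$ this is compatible with $\ell\geq3\gamma+3$ only if equality holds, $\gamma_0=\gamma$, $r=a$, and $r$ is $3$ or $\gamma+1$. For $r=2$ let $b=v_1$. Then $\phi(2b)=0\neq2\phi(b)$, so $2b\geq\ell$ by (\ref{add}). We have shown

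\head{LEMMA 3.1.} One of the following holds.
\begin{itemize}
\item[({\bf A})] $a$ is even, $\phi$ is $0$ on the even elements of $S$ and a constant $c\neq0$ on the odd ones, and the least odd element $b$ satisfies $2b\geq\ell$.
\item[({\bf B})] $\ell=3\gamma+3$, and either $a=3$ or $a=\gamma+1>3$.
\end{itemize}

\subsection{The case of period two}

We show that ({\bf A}) is impossible. Put
\be
M=4g+2g'+4;\qquad\theta=M-a-b;\qquad e=(\theta-2g-1)/2.
\ee
Since $2b\geq\ell\geq M-1$, we have $2b\geq M$, and so $\theta\leq b-a$. The odd numbers below $b$ and the positive even numbers below $a$ are gaps. By (\ref{gam}) there are at most $e$ other gaps; in particular $e\geq0$.

The halves of the even elements of $S$ form a numerical semigroup with at most $\gamma-(b-1)/2$ gaps. Hence every even gap of $S$ is at most $4\gamma-2b$. This is less than $b-1$, because $2b\geq M\geq3\gamma+4$. We deduce the following.

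\medskip
$(\clubsuit)$ If $w\geq M-1-a$ and $0\leq j\leq\theta$, there is an integer $y\in[2g,\theta]$ such that $w-y\in S$ and $w-y-j$ is an even element of $S$.
\medskip

Indeed there are $e+1$ candidates $y\in[2g,\theta]$ with $y\equiv w-j\pmod2$. For each of them $w-y\geq b-1$ and $w-y-j\geq a-1$. So if $w-y$ is a gap, it is odd and exceeds $b$. If $w-y-j$ is a gap, it is even and exceeds $a$. Each of the at most $e$ gaps of these two kinds spoils at most one candidate, which proves $(\clubsuit)$.

Now we extend (\ref{low}). For $h\in A$ and $h'\in A'$ we claim that
\be
\langle hh'\rangle=0\quad{\rm if}\quad w=\deg h+\deg h'<L\quad{\rm and}\quad\min(\deg h,\deg h')\leq\theta.
\label{ext}
\ee
By (\ref{low}) this holds for $w\leq N-a$. Let $N-a<w\leq L$ and assume (\ref{ext}) for all smaller totals. Take $h,h'$ monic with $j=\deg h'\leq\theta$. Choose $y$ by $(\clubsuit)$, put $s=w-y-j$, and take a monic $h_1\in A$ of degree $y\geq 2g$. Then
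\be
\langle hh'\rangle=\langle h_1k_sh'\rangle=\langle h_1k'_sh'\rangle=\langle h_1k'_{s+j}\rangle.
\label{chain}
\ee
The first equality is the inductive hypothesis applied to $h-h_1k_s$ and $h'$. The second holds because $\phi(s)=0$, so that $h_1(k'_s-k_s)h'=O(z^{a+1})$. The third is the inductive hypothesis applied to $h_1$, of degree $\leq\theta$, and $k'_sh'-k'_{s+j}$.

For $w<L$ the last term of (\ref{chain}) vanishes by (\ref{top}). The case $\deg h\leq\theta$ is symmetric, since $y\geq2g'$ as well. This proves (\ref{ext}). For $w=L$ and $j$ odd, (\ref{chain}) and (\ref{top}) give $\langle hh'\rangle=-ac$.

Finally apply $(\clubsuit)$ with $w=L$ and with $j\in\{0,1\}$ of parity opposite to that of $L$. We obtain an odd $y\in[2g,\theta]$ with $t=L-y\in S$. For monic $h'\in A'$ of degree $y$, the number $\langle k_th'\rangle$ equals $-ac$ by what was just shown, and $a\phi(t)$ by (\ref{top}). This is absurd, since $\phi(t)$ is $0$ or $c$.

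\subsection{The borderline case and the conclusion}

In case ({\bf B}) we have $4g+2g'+3\leq N+1\leq\ell=3\gamma+3\leq3g+3g'+3$. Hence $g=g'$, $\gamma=2g$ and $\ell=N+1=6g+3$.

Suppose $a=\gamma+1>3$. Then $S=\{0,a,a+1,\dots\}$ and $\ell=3a$. Use (\ref{add}) with $s=a+1$ and $t=a+i$ for $1\leq i\leq a-2$. It gives $\phi(a+i)=ic$ for $0\leq i<a$, with $c\neq0$. Now (\ref{sym}) with $s=a+1$ and $t=2a-1$ reads $2a-1=a^2-1$, which is false.

Suppose $a=3$. The nonzero Ap\'ery elements $b<b_*$ have sum $3\gamma+3=\ell$. So $2b<\ell$ and $\phi(b_*)=\phi(2b)=2\phi(b)\neq0$, and (\ref{sym}) forces $b_*=2b$. The only possibility left is therefore

\medskip
$({\bf E})$\ \ $g=g'$, $N=6g+2$, $b=2g+1$ is prime to $3$, $S$ is generated by $3$ and $b$, $\ell=3b$, $\phi(b)=c\neq0$ and $\phi(2b)=2c$.
\medskip

Outside ({\bf E}) we conclude that $k_s=k'_s$ for all $s\in S$. Then the ring $A\cap A'$ has finite codimension in both $A$ and $A'$, so the two function fields coincide inside $\C((z))$. This gives an isomorphism $\sigma:\Sigma\to\Sigma'$ which respects the marked points and the adjusted coordinates.

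The difference $B-\sigma^*B'$ lies in ${\rm Sym}^2H^0(K_\Sigma)$. There is a basis of holomorphic differentials $z^{n_i-1}(1+\cdots)dz$ with distinct $n_i\leq2g-1$. Hence a nonzero element of ${\rm Sym}^2H^0(K_\Sigma)$ has a nonzero coefficient of weight $\leq4g-2<N$. Thus $B=\sigma^*B'$, and we obtain

\head{THEOREM 3.2.} Let two data of genera $g\geq g'$ agree to weight $N\geq4g+2g'+2$. If $g=g'\not\equiv1\pmod3$, assume $N\geq6g+3$. Then the data are equivalent to order $N$; in particular $g=g'$. If moreover $q_{1n}=q'_{1n}$ for all $n$, then ${\cal K}={\cal K}'$.

\section{EXTREMAL KERNELS}

\subsection{Hyperelliptic curves}

Let $g\geq1$ and $Q=x^g+\epsilon$. For small $\epsilon$ the curve $\Sigma_\epsilon:\ y^2=xQ^2+1$ is smooth of genus $g$. Let $P_\infty$ be its point at infinity and $x=z^{-2}$. Klein's classical formula (cf. \cite{ba}) gives the fundamental bidifferential
\be
B=\frac{2y_1y_2+(x_1+x_2)Q(x_1)Q(x_2)+2}{4y_1y_2(x_1-x_2)^2}\,dx_1dx_2.
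\ee
It applies because the polynomial added to $2y_1y_2$ is symmetric, has degree $g+1$ in each variable, and equals $2y^2$ on the diagonal. With $\rho(z)=z^{2g+1}/(1+\epsilon z^{2g})$ one has $y=z^{-1}Q\sqrt{1+\rho^2}$, and therefore
\be
(z^2-\zeta^2)^2\sum q_{mn}z^{m-1}\zeta^{n-1}=\frac{z^2+\zeta^2+2z\zeta\rho(z)\rho(\zeta)}{\sqrt{(1+\rho(z)^2)(1+\rho(\zeta)^2)}}-z^2-\zeta^2.
\ee
The right side begins in degree $4g+4$, and its terms of degree less than $6g+4$ do not involve $\epsilon$. Hence $q_{mn}=0$ up to weight $4g+1$, and all these data agree to weight $6g+1$.

For $\epsilon\neq0$ the pointed surfaces $\Sigma_\epsilon$ and $\Sigma_0$ are not isomorphic. An isomorphism would act on $x$ by an affine map carrying the roots of $xQ^2+1$ to those of $x^{2g+1}+1$. But the derivative of the first polynomial has $2g$ distinct roots, and that of the second has only one.

\subsection{Chebyshev curves}

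Now let $g\geq2$ and let $b=2g+1$ be prime to $3$. Define $T_n$ by $T_n(\xi+\xi^{-1})=\xi^n+\xi^{-n}$. With $x=\xi+\xi^{-1}$ one has $T_b(x)\pm2=(x\pm2)Q_\pm(x)^2$, where
\be
Q_\pm=\frac{\xi^{b/2}\pm\xi^{-b/2}}{\xi^{1/2}\pm\xi^{-1/2}}
\ee
has $g$ simple roots. Let $\Sigma_\pm$ be the compact Riemann surface of
\be
T_3(k)=T_b(x)\pm4,\qquad{\rm i.e.}\qquad(k\pm1)^2(k\mp2)=(x\pm2)Q_\pm^2.
\label{cheb}
\ee
The critical values of $T_3$ and $T_b$ are $\pm2$. So the only affine singularities are $g$ nodes, at $k=\mp1$, $Q_\pm=0$. There is one point $P_\infty$ at infinity, and the genus is $(3-1)(b-1)/2-g=g$.

Take the local coordinate with $\xi=z^{-3}$ and $k_\pm=\eta+\eta^{-1}$, where $\eta\in z^{-b}(1+z^{3b}\C[[z^{3b}]])$ solves $\eta^3+\eta^{-3}=z^{-3b}+z^{3b}\pm4$. Then $k_+-k_-=O(z^{2b})$. Thus the monomials $x^ik^j$ of degree $s<3b$ give matched pairs with difference $O(z^{3b-s})$. By (\ref{del}), for any choice of $B_\pm$,
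\be
\delta([x^ik^j],z^{-n})=0\qquad(s+n<3b).
\label{mon}
\ee

The function $v_\pm=(k^2\mp k-2)/Q_\pm$ lies in $A_\pm$, since $v_\pm^2=(k\mp2)(x\pm2)$. Multiplying it by polynomials in $x$ of degree $<g$, we get the following elements of $A_\pm$, for $j=\frac12,\frac32,\dots,g-\frac12$:
\be
h_j^\pm=(\xi^j\pm\xi^{-j})G_\pm;\qquad
G_\pm=\frac{k_\pm^2\mp k_\pm-2}{\xi^{b/2}\pm\xi^{-b/2}}=z^{-b/2}\mp z^{b/2}+O(z^{5b/2}).
\ee
Here $G_\pm\in z^{-b/2}\C[[z^b]]$. Since $3j<3b/2$, the polar parts are
\be
[h_j^\pm]=z^{-(b/2+3j)}\pm{\rm sgn}(b/2-3j)\,z^{-|b/2-3j|}.
\ee
The $2g$ numbers $|b/2\pm3j|$ are the numbers $|2b-3i|$, $1\leq i<b$. They list each gap of the semigroup generated by $3$ and $b$ exactly once. So if $V_\pm$ denotes the span of the $[h_j^\pm]$, then $V_+\oplus V_-$ is the span of the $z^{-m}$ with $m$ a gap. These $z^{-m}$ and the $[x^ik^j]$ of degree $<3b$ give a basis of the polar parts of degree $<3b$, with one element in each degree. Counting codimensions, $V_\mp$ is a complement to $[A_\pm]$ in ${\cal H}$.

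Next we check that $\Res h_i^+dh_j^-=0$. Put $\chi=\xi^i+\xi^{-i}$ and $\psi=\xi^j-\xi^{-j}$, so that
\be
h_i^+dh_j^-=G_+G_-\,\chi\,d\psi+\chi\psi\,G_+dG_-.
\ee
The expressions $z\chi\psi_z$ and $\chi\psi$ are Laurent polynomials in $z^3$ with exponents in $z$ strictly between $-3b$ and $3b$. The expressions $G_+G_-$ and $zG_+(G_-)_z$ are series in $z^b$. As $3\nmid b$, only products of constant terms contribute to the residue. But $G_+G_-=z^{-b}-z^b+O(z^{2b})$ has no constant term, and neither has $\chi\psi$. Hence $\delta(V_+,V_-)=0$ by (\ref{del}).

Changing $B_\pm$ adds to $\delta$ an arbitrary symmetric form on ${\cal H}/[A_\pm]\cong V_\mp$. We can therefore choose $B_+$ to make $\delta(V_-,V_-)=0$, and then $B_-$ to make $\delta(V_+,V_+)=0$. The second step does not disturb the first, since $V_-\subset[A_-]$. Now $\delta(z^{-m},z^{-n})=0$ for all gaps $m,n$. Together with (\ref{mon}), this shows that the two data agree to weight $3b-1=6g+2$.

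They are not equivalent to order $6g+2$. For such an equivalence $\sigma$, the functions $\sigma^*x-x$ and $\sigma^*k_--k_+$ would lie in $A_+$ and vanish at $P_\infty$. They would then be zero, contradicting (\ref{cheb}).

\subsection{The surface in the exceptional case}

The two surfaces (\ref{cheb}) are exchanged by $(x,k)\to(-x,-k)$, which sends $z$ to $-z$. We show that such a symmetry is present whenever ({\bf E}) occurs. Note that $g\geq2$ there. Put $x=f$ and let a dot denote $d/dx$.

First, $A$ has no element of degree $b-3$. For if $h$ were a monic one, and $h'\in A'$ were monic of degree $2b-3$, then (\ref{low}) and (\ref{top}) would give
$$3c=\langle k_bh'\rangle=\langle xhh'\rangle=\langle hk'_{2b}\rangle=-6c.$$
The same holds for $A'$. So the nonzero Ap\'ery elements modulo $3$ of each Weierstrass semigroup are $b$ and $3g+3-b=g+2$.

Let $\Tr$ be the trace from $\C((z))$ to $\C((1/x))$. It maps $A$ and $A'$ to $\C[x]$, and it does not lower the order in $z$. Then $A$ has a $\C[x]$-basis $1,k,v$, where $k=k_b-\frac13\Tr k_b$ and $v$ is monic of degree $g+2$ with trace zero. The same holds for $A'$, and $k'-k=cz^{2b}+\cdots$. Comparing traces of powers and then degrees, we get
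\be
k^3+\alpha k+\beta=0;\qquad k'^3+\alpha k'+\beta'=0;\qquad\beta'-\beta=-3c\neq0;
\ee
\be
v=\frac{k^2+\kappa k+\frac23\alpha}{Q};\qquad v'=\frac{k'^2+\kappa'k'+\frac23\alpha}{Q'}.
\label{v}
\ee
All the coefficients are polynomials in $x$. Here $Q,Q'$ are monic of degree $g$, while $\kappa,\kappa'$ have degree $<g$ and $\alpha$ has degree $<2g$.

Let $\tilde v$ be $v'$ with $k'$ replaced by $k$, so that $\tilde v=v'(1+O(z^{3b}))$. Since $3(g-1)+2(g+2)\leq N-3$, (\ref{del}) and (\ref{low}) give $\Res x^iv\tilde v\,dx=\Res x^iv\,d\tilde v=0$ for $0\leq i<g$. A proper fraction with denominator $Q'$ is determined by its first $g$ coefficients at infinity. Consequently

\medskip
$(\spadesuit)$ If $\Tr(v\tilde v)$, or $\Tr(v\dot{\tilde v})$, lies in $\C[x]/Q'$, then it is a polynomial.
\medskip

The same is true with the two surfaces interchanged. Using $\Tr k^2=-2\alpha$, $\Tr k^3=-3\beta$ and $\Tr k^4=2\alpha^2$, one finds
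\be
QQ'\Tr(v\tilde v)=\tfrac23\alpha^2-3\beta(\kappa+\kappa')-2\alpha\kappa\kappa'.
\ee
As $Q'\tilde v\in A$, $(\spadesuit)$ shows that $QQ'$ divides the right side. It also divides the same expression with $\beta'$ in place of $\beta$. Therefore $\kappa'=-\kappa$, and $QQ'$ divides $\alpha(\alpha+3\kappa^2)$. Next, by (\ref{v}),
\be
kv=\kappa v-\frac{(\kappa^2+\frac13\alpha)k+\beta+\frac23\alpha\kappa}{Q}\in A.
\ee
So $Q$ divides $\alpha+3\kappa^2$ and $\beta+\frac23\alpha\kappa$. Likewise $Q'$ divides $\alpha+3\kappa^2$ and $\beta'-\frac23\alpha\kappa$. At a common root of $Q$ and $Q'$ we thus have $\frac43\alpha\kappa=-3c$, so $\alpha\neq0$ there. It follows that $QQ'$ divides $\alpha+3\kappa^2$, whence $\alpha=-3\kappa^2$. The curves become
\be
(k-\kappa)^2(k+2\kappa)=U=2\kappa^3-\beta;\qquad(k'+\kappa)^2(k'-2\kappa)=U'=-2\kappa^3-\beta'.
\label{UU}
\ee
From $v^2=U(k+2\kappa)/Q^2\in A$ we get $Q^2\mid U$, and similarly $Q'^2\mid U'$. Now $\Tr(v\tilde v)=0$, and differentiating the traces above gives
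\be
QQ'\Tr(v\dot{\tilde v})=3\beta\dot\kappa-\kappa\dot\beta=\kappa\dot U-3U\dot\kappa.
\ee
This is divisible by $Q$, hence by $QQ'$ in view of $(\spadesuit)$. So is $3\beta'\dot\kappa-\kappa\dot\beta$, by interchanging the surfaces. Hence $\kappa$ is constant.

We now have $U=(x-x_1)Q^2$ and $U'=(x-x_2)Q'^2$, with $U-U'=2d$ constant. If $d=0$, then $Q=Q'$ and $v'-v=O(z^{g-1})$ by (\ref{v}). This would be a matched pair of degree $g+2\notin S$. So $d\neq0$, the polynomials $Q,Q'$ are coprime, and $\dot U=bQQ'$.

Translate $x$ so that $x_2=-x_1$. Then $W=U-d$ satisfies $b^2(W^2-d^2)=(x^2-x_1^2)\dot W^2$, and therefore
\be
b^2W=(x^2-x_1^2)\ddot W+x\dot W.
\ee
This equation has only one monic polynomial solution of degree $b$, and it is invariant under $x\to-x$. So $W$ is odd and $U(-x)=-U'(x)$. Thus $(x,k)\to(-x,-k)$ exchanges the curves (\ref{UU}), and $(\Sigma,P_\infty)\cong(\Sigma',P'_\infty)$ in case ({\bf E}) as well.

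To collect the results, take either pair of examples from Sections 4.1 and 4.2 and make the first rows equal as in Section 2.1. The kernels must still differ, since otherwise Theorem 3.2 would make the data equivalent to every order. Hence we have

\head{THEOREM 4.1.} Let $g\geq1$, and consider data of genus at most $g$.
\begin{itemize}
\item The $q_{mn}$ with $m+n\leq6g+2$ determine $(\Sigma,P_\infty)$ up to isomorphism. Those with $m+n\leq6g+1$ do not.
\item The first row $q_{1n}$ and the $q_{mn}$ with $m+n\leq N$ determine ${\cal K}$ if and only if $N\geq N(g)$, where $N(g)$ is given by (\ref{N}).
\end{itemize}

Finally, compare a datum of genus $g$ with the datum of genus zero that has the same series $p$. They agree to weight $N$ exactly when (\ref{fay}) holds up to total degree $N$. Theorem 3.2 with $g'=0$, and the curve $\Sigma_0$ of Section 4.1, give

\head{THEOREM 4.2.} For every datum of genus $g\geq1$, the dispersionless Fay identity (\ref{fay}) fails in some coefficient of total degree $\leq4g+2$. For the datum on $y^2=x^{2g+1}+1$ above it holds up to total degree $4g+1$.

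\head{REMARK 4.3.} The correspondence ${\cal K}\sim1/(p(z)-p(\zeta))$, suggested heuristically in Remark 3.3 of \cite{ca}, is an identity only for $g=0$. That much follows from \cite{ab}; Theorem 4.2 locates the failure. In the Whitham theory the $q_{mn}$ are the second derivatives $F_{mn}$ of the free energy (cf. \cite{ca,kr}). Theorem 4.1 then says that the corner $m+n\leq6g+2$ of the Hessian, at a single value of the times, fixes the spectral curve.

\head{REMARK 4.4.} The upper bounds hold for every normalization of $B$, in particular for $d_zd_\zeta\log E$. Optimality is proved in the class of all fundamental bidifferentials. We have not determined whether smaller bounds hold when $B$ is required to have zero $A$-periods.

\end{document}
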